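\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Global Liv\v{s}ic theorems]{Global Liv\v{s}ic theorems over non-uniformly hyperbolic systems}
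\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Liv\v{s}ic theorem for homoclinic classes with a dominated splitting. The transfer map is H\"older continuous on the whole class, although neither bundle is assumed to be uniformly hyperbolic. The only further condition on the dynamics is that stable and unstable discs cross the invariant manifolds of the saddle. We also prove the Liv\v{s}ic theorem for cocycles of diffeomorphisms of a closed manifold over an arbitrary hyperbolic measure. Together, these results give a $C^1$-open set of diffeomorphisms of $\T^4$, none of them partially hyperbolic, over whose smooth elements every H\"older cocycle of matrices or of diffeomorphisms with trivial periodic data is a H\"older coboundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a diffeomorphism of a closed manifold $M$ and let $A$ be a map from $M$ to a topological group $G$. One calls $A$ a \emph{coboundary} if the equation
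\begin{equation}\label{eq:cob}
A(x)=P(f(x))P(x)^{-1}
\end{equation}
has a $G$-valued solution $P$, the \emph{transfer map}. A solution defined at every point forces
\begin{equation}\label{eq:poc}
A(f^{n-1}(p))\cdots A(f(p))A(p)=\Id\quad\text{whenever } f^n(p)=p .
\end{equation}
Liv\v{s}ic \cite{Liv71,Liv72} discovered the converse for transitive uniformly hyperbolic systems: a real H\"older function satisfying \eqref{eq:poc} has a H\"older transfer map. Much of the later work asks how far the group and the dynamics can be relaxed.

\emph{$\circ$ The group.} Over uniformly hyperbolic systems, the first non-commutative results required $A$ to be close to the identity (see \cite{dlLW10} and its references). This restriction was removed by Kalinin \cite{Kal11} for $GL(d,\R)$. For groups of diffeomorphisms it was removed by Kocsard and Potrie \cite{KP16} in low dimension and by Avila, Kocsard and Liu \cite{AKL18} in general.

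\emph{$\circ$ The dynamics.} Veech \cite{Vee86} treated sufficiently smooth real functions over ergodic toral automorphisms. For accessible partially hyperbolic maps, Katok and Kononenko \cite{KK96} and Wilkinson \cite{Wil13} solved \eqref{eq:cob} with \eqref{eq:poc} replaced by obstructions coming from the strong foliations. Over a hyperbolic measure, \eqref{eq:poc} yields a measurable solution. This is due to Katok and Mendoza for real functions \cite[Theorem S.4.17]{KH95}, to Backes and Poletti \cite{BaP19} for matrices, and to Zou and Cao for matrices and for operators on Banach spaces (see \cite{ZC20}).

In the non-uniformly hyperbolic setting, regularity is where the theory falls short of Liv\v{s}ic's theorem. The known results give H\"older continuity on sets of large measure or on the levels of a tower \cite{Pol05,BHN05,BaP19,ZC20}. The constants degenerate as these sets grow, and an example of Pollicott \cite{Pol05} shows that this cannot always be avoided. Thus one does not learn whether the transfer map is bounded, nor anything about orbits which are not typical for the measure.

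Our main purpose is to obtain H\"older solutions on the whole space for systems which need not have any uniformly contracted or expanded direction. The mechanism is that, under domination, the sets on which hyperbolicity holds with a given constant are dense at a much finer scale than the size of their own invariant manifolds. This compensates for the growth of the H\"older constants. We also extend the existence and regularity theorems of \cite{BaP19} from matrices to diffeomorphisms. To our knowledge, Corollary \ref{cor:BV} gives the first open set of diffeomorphisms, outside partial hyperbolicity, for which periodic orbits are shown to be the only obstructions to a continuous solution of \eqref{eq:cob}, even when $G=\R$.

\subsection{Main results}
Fix a closed connected manifold $N$ and $r\in(1,\infty]$. Let $\cD$ be the group of diffeomorphisms of $N$ which are $C^s$ for every $s<r$, so that $\cD=\Diff^\infty(N)$ if $r=\infty$. H\"older maps into $\cD$ are defined in Section \ref{sec:prelim}. So is the number $\lambda(A,\nu)\ge0$, the exponential growth rate of the derivatives of the cocycle over an ergodic measure $\nu$.

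Let $O$ be a periodic saddle orbit. Its \emph{homoclinic class} $H(O)$ is the closure of the set of transverse intersections of $W^s(O)$ and $W^u(O)$. Suppose that $H(O)$ has a dominated splitting $E\oplus F$ with $\dim E=\dim W^s(O)$. A \emph{stable disc} is a $C^1$ disc centered at a point $x\in H(O)$, with tangent space $E(x)$ at $x$, whose forward iterates shrink exponentially fast. \emph{Unstable discs} are defined using $F$ and $f^{-1}$. We say that the \emph{crossing condition} holds if every stable disc has a transverse intersection with $W^u(O)$ and every unstable disc has one with $W^s(O)$. The class may contain non-hyperbolic measures and periodic points of other indices.

\begin{theorem}\label{thm:global}
Let $f$ be a $C^1$ diffeomorphism and let $H(O)$ be a homoclinic class with a dominated splitting as above, satisfying the crossing condition. Let $A:M\to\cD$ be $\alpha$-H\"older, with $\lambda(A,\nu)=0$ for every ergodic measure $\nu$ on $H(O)$. If \eqref{eq:poc} holds at the periodic points homoclinically related to $O$, then there is a $\beta$-H\"older map $P:H(O)\to\cD$ satisfying \eqref{eq:cob} at every point of $H(O)$. The ratio $\beta/\alpha>0$ depends only on $f$ and $O$.

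In particular, every H\"older function $\varphi:M\to\R$ whose sums over those periodic orbits vanish is of the form $u\circ f-u$ on $H(O)$, with $u$ H\"older continuous.
\end{theorem}

The hypothesis on $\lambda(A,\nu)$ is automatic for real functions and for cocycles of isometries or of unipotent matrices. The next two theorems require neither this hypothesis nor domination.

\begin{theorem}\label{thm:meas}
Let $f$ be a $C^{1+\epsilon}$ diffeomorphism, $\mu$ an ergodic hyperbolic measure and $A:M\to\cD$ an $\alpha$-H\"older map satisfying \eqref{eq:poc}. Then there is a measurable map $P:M\to\cD$ satisfying \eqref{eq:cob} $\mu$-almost everywhere, which is $\alpha$-H\"older on compact sets of measure arbitrarily close to $1$.
\end{theorem}

\begin{theorem}\label{thm:reg}
Let $f$ be a $C^{1+\epsilon}$ diffeomorphism, $\mu$ an ergodic hyperbolic measure with local product structure and $A:M\to\cD$ an $\alpha$-H\"older map. Suppose that a measurable map $P:M\to\Homeo(N)$ satisfies \eqref{eq:cob} $\mu$-almost everywhere. Then there is $h\in\Homeo(N)$ such that $x\mapsto P(x)h$ takes values in $\cD$ almost everywhere and is $\alpha$-H\"older on sets of measure arbitrarily close to $1$.
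\end{theorem}

To treat all cocycles on the whole manifold we use a quantitative crossing condition. Suppose that $E\oplus F$ is a dominated splitting of $TM$ with $\dim E=\dim W^s(O)$. We say that \emph{crossing is rapid} if there is $C>0$ with the following property. Every $C^1$ disc of inner radius $\varrho\le1/2$ whose tangent spaces lie in a fixed neighborhood of $F$ meets $f^{-k}(W^s_{loc}(O))$ for some $0\le k\le C\log(1/\varrho)$, and the same holds for $E$, $f^{-1}$ and $W^u_{loc}(O)$.

\begin{theorem}\label{thm:all}
Let $f$ be a $C^{1+\epsilon}$ diffeomorphism with a dominated splitting $TM=E\oplus F$ for which crossing is rapid. Assume that each non-hyperbolic ergodic measure has non-positive Lyapunov exponents along $E$ and non-negative ones along $F$. Then a H\"older map $A:M\to\cD$ satisfies \eqref{eq:poc} if and only if \eqref{eq:cob} has a H\"older solution $P:M\to\cD$.
\end{theorem}

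We verify these hypotheses for the examples of Bonatti and Viana \cite{BV00} and their conservative versions studied by Tahzibi \cite{Tah04}.

\begin{corollary}\label{cor:BV}
There is a $C^1$-open set of diffeomorphisms of $\T^4$ which contains smooth volume preserving maps and no partially hyperbolic map, and whose $C^{1+\epsilon}$ elements all satisfy the conclusion of Theorem \ref{thm:all}.
\end{corollary}

\begin{remark}\label{rem:groups}
If $A$ takes values in a closed subgroup of $\Homeo(N)$, then so do the transfer maps that we construct, since they are limits of products of the maps $A(x)^{\pm1}$. Letting $B\in GL(d,\R)$ act on $\R P^d$ through $\operatorname{diag}(B,1)$, we obtain the same results for matrix cocycles. Real functions correspond to unipotent $2\times2$ matrices, whose products grow at most linearly.
\end{remark}

\begin{remark}
The crossing condition cannot simply be dropped. Dolgopyat, Hu and Pesin \cite{DHP01} constructed a partially hyperbolic diffeomorphism of $\T^2\times[0,1]$ for which volume is ergodic and hyperbolic, and which is infinitely tangent along the boundary to the product of an Anosov automorphism and the identity. Gluing the boundary tori gives a diffeomorphism $f$ of $\T^3$. By \cite{Kat80}, $\T^3$ is a homoclinic class. If $t\in[0,1)$ is the last coordinate, then $t\circ f-t$ is smooth and has vanishing periodic sums. By ergodicity, it has no continuous transfer map. We do not know whether the hypothesis on $\lambda(A,\nu)$ in Theorem \ref{thm:global} can be dropped in general.
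\end{remark}

Section \ref{sec:prelim} collects the estimates used throughout. Theorem \ref{thm:global} is proved in Section \ref{sec:global}, and Theorems \ref{thm:meas} and \ref{thm:reg} in Section \ref{sec:large}. These two sections are independent of each other. They are combined in Section \ref{sec:all}.

\section{Preliminaries and Notations}\label{sec:prelim}

We fix Riemannian metrics on $M$ and $N$, and an isometric embedding of $N$ in a Euclidean space. The letter $C$ denotes constants which may change from line to line. We write $S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ f^i$. For an orbit segment indexed by $0\le i\le n$ we put $\br{i}=\min\{i,n-i\}$.

\subsection{Groups of diffeomorphisms}
Let $\norm{g}_s$ be the $C^s$ norm of $g:N\to N$, let $d_0$ be the uniform distance, and put $\ell(g)=\max\{\Lip(g),\Lip(g^{-1})\}$. We will constantly use that
\[
d_0(gk,hk)=d_0(g,h)\quad\text{and}\quad d_0(kg,kh)\le\Lip(k)\,d_0(g,h).
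\]
A subset of $\cD$ is \emph{bounded} if $\norm{g}_s+\norm{g^{-1}}_s$ is bounded on it for each $s<r$. The closure of a bounded set in $\Homeo(N)$ is compact and is again a bounded subset of $\cD$. A map into $\cD$ is \emph{$\alpha$-H\"older} if it has bounded image and is $\alpha$-H\"older for $d_0$. This includes the $\alpha$-H\"older maps from $M$ to $\Diff^r(N)$ in the usual sense. Conversely, by (a) below, such a map is H\"older for every norm $\norm{\cdot}_s$ with $s<r$.

\begin{lemma}\label{lem:calc}
Let $1\le s<t<\infty$.
\begin{itemize}
\item[(a)] $\norm{g-h}_s\le C\,d_0(g,h)^{1-s/t}(\norm{g}_t+\norm{h}_t)^{s/t}$.
\item[(b)] If $\norm{g_i}_s\le B$ and $\ell(g_j\cdots g_i)\le L$ for $1\le i\le j\le n$, then $\norm{g_n\cdots g_1}_s\le C(nL)^q$, where $C=C(B,s)$ and $q=q(s)$.
\item[(c)] $\norm{g^{-1}}_s$ is bounded in terms of $\norm{g}_s$ and $\ell(g)$.
\end{itemize}
\end{lemma}

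\begin{proof}
For (a) and (c) see \cite[Appendix A]{Hor76}. Estimates like (b) appear in \cite{dlLW10}. To prove it, extend the maps to a tubular neighborhood of $N$ by the nearest point projection. For $k\ge2$, the chain rule writes $D^k(g_n\cdots g_1)$ as a sum of $n$ terms. The $i$-th term is $D(g_n\cdots g_{i+1})$ applied to a fixed polynomial in the derivatives of $g_i$ of order at most $k$ and those of $g_{i-1}\cdots g_1$ of order less than $k$. Induction on $k$ gives a polynomial bound in $nL$. The same induction bounds the H\"older seminorms, starting from the telescoping formula for the difference of the values of $D(g_n\cdots g_1)$ at two points.
\end{proof}

\subsection{Cocycles and their growth}
From now on $A:M\to\cD$ is $\alpha$-H\"older. Put $A^0(x)=\Id$ and, for $n\ge1$,
\[
A^n(x)=A(f^{n-1}x)\cdots A(x),\qquad A^{-n}(x)=A^n(f^{-n}x)^{-1}.
\]
If $\nu$ is an ergodic $f$-invariant probability measure, Kingman's theorem shows that
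\[
\lambda(A,\nu)=\lim_{n\to\pm\infty}\frac1{|n|}\log\ell(A^n(x))
\]
exists and is constant $\nu$-almost everywhere. The \emph{fiber exponents} of an ergodic measure of the skew product $(x,z)\mapsto(fx,A(x)z)$ are the Lyapunov exponents of the derivative along $N$. We call a set $X\subset M$ \emph{tame} if
\[
\sup\{e^{-\eps|n|}\ell(A^n(x)):x\in X,\ n\in\Z\}<\infty\quad\text{for every }\eps>0.
\]

\begin{lemma}\label{lem:growth}
Let $\nu$ be ergodic.
\begin{itemize}
\item[(a)] If $\lambda(A,\nu)=0$, there are tame sets of $\nu$-measure arbitrarily close to $1$.
\item[(b)] If $\lambda(A,\nu)>0$, some ergodic lift of $\nu$ to $M\times N$ has a non-zero fiber exponent.
\item[(c)] A compact invariant set is tame if $\lambda(A,\cdot)$ vanishes on all of its ergodic measures.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Egorov's theorem. Consider the induced map on the product of $M$ with the unit tangent bundle of $N$, and the continuous function $\psi(x,v)=\log|DA(x)v|$. Then $\log\ell(A^n(x))$ is the largest modulus of the $n$-th Birkhoff sum of $\psi$ over the vectors $v$ above $x$.

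For (b), take a $\nu$-typical point $x$ and a limit of the empirical measures of maximizing vectors. This invariant measure projects to $\nu$ and gives $\psi$ a non-zero integral. The same is true of one of its ergodic components, whose projection to $M\times N$ is the required lift. If a compact invariant set is not tame, the same argument, with $x$ depending on $n$, produces an ergodic measure on it with $\lambda(A,\cdot)>0$. This proves (c).
\end{proof}

\subsection{Holonomies}
In the next lemma only one of the two orbits is assumed to be controlled.

\begin{lemma}\label{lem:hol}
Let $X$ be tame and $\kappa,\delta_1>0$. There are $C>0$ and a bounded set $\cB\subset\cD$ with the following property. If $x\in X$, $y\in M$, $\delta\le\delta_1$ and $d(f^ix,f^iy)\le\delta e^{-\kappa i}$ for $0\le i\le m$, then $U_m=A^m(x)^{-1}A^m(y)$ satisfies
\[
U_m\in\cB\quad\text{and}\quad d_0(U_m,\Id)\le C\delta^\alpha.
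\]
If the hypothesis holds for all $m$, then $U_m$ converges to a map with the same two properties. The same statements hold for backward iterates.
\end{lemma}

\begin{proof}
Let $\eps\in(0,\alpha\kappa/4)$. Constants may depend on $\eps$. For $i<m$,
\begin{equation}\label{eq:incr}
d_0(U_{i+1},U_i)\le\ell(A^{i+1}(x))\,d_0(A(f^iy),A(f^ix))\le C\delta^\alpha e^{-(\alpha\kappa-\eps)i}.
\end{equation}
This gives the estimate for $d_0$ and the uniform convergence. It remains to prove boundedness.

Given $w\in N$, let $w_i=A^i(y)w=A^i(x)U_iw$ and $z_i=A^i(x)U_mw$. By \eqref{eq:incr}, $d(w_i,z_i)\le Ce^{-\alpha\kappa i/2}$. Identify $T_{w_i}N$ with $T_{z_i}N$ by parallel transport along a shortest geodesic. Since $DA(x)(z)$ is H\"older in $(x,z)$, the linear maps $DA(f^iy)(w_i)$ and $DA(f^ix)(z_i)$ differ by at most $Ce^{-\kappa'i}$, and so do their inverses. Here $\kappa'>0$ does not depend on $\eps$. Therefore
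\[
Y_i=\big(DA^i(x)(z_0)\big)^{-1}DA^i(y)(w_0)
\]
satisfies $\norm{(Y_{i+1}Y_i^{-1})^{\pm1}-\Id}\le Ce^{(2\eps-\kappa')i}$. Taking $\eps<\kappa'/2$, we see that the $Y_i^{\pm1}$ are uniformly bounded. As $Y_m=DU_m(w)$, it follows that $\ell(U_m)\le C$ and that $\ell(A^i(y))\le Ce^{\eps i}$ for $i\le m$.

Now let $1\le s<t<r$. The map $U_i$ is a composition of $2i$ maps from a bounded set, and all the partial compositions satisfy $\ell\le Ce^{4\eps i}$. By Lemma \ref{lem:calc}(b), $\norm{U_i}_t\le Ce^{5q\eps i}$. If $\eps$ is small in terms of $s$ and $t$, then \eqref{eq:incr} and Lemma \ref{lem:calc}(a) show that $\sum_i\norm{U_{i+1}-U_i}_s\le C$. We conclude by Lemma \ref{lem:calc}(c).
\end{proof}

\begin{corollary}\label{cor:return}
Let $X$ be tame and $\kappa>0$. There are $C>0$ and a bounded set $\cB\subset\cD$ such that the following holds. If $x,f^nx\in X$, $f^np=p$, $A^n(p)=\Id$ and $d(f^ix,f^ip)\le\delta e^{-\kappa\br{i}}$ for $0\le i\le n$, with $\delta\le1$, then
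\[
A^n(x)\in\cB\quad\text{and}\quad d_0(A^n(x),\Id)\le C\delta^\alpha.
\]
\end{corollary}

\begin{proof}
Let $m=\lfloor n/2\rfloor$. Since $A^m(p)=A^{m-n}(p)$, we have
\[
A^n(x)=\big[A^{m-n}(f^nx)^{-1}A^{m-n}(p)\big]\big[A^m(x)^{-1}A^m(p)\big]^{-1}.
\]
Lemma \ref{lem:hol} applies to both brackets.
\end{proof}

\subsection{Dominated splittings}
A continuous invariant splitting $E\oplus F$ over a compact invariant set $K$ is \emph{dominated} if $\norm{Df^m|E(x)}\,\norm{(Df^m|F(x))^{-1}}<1$ on $K$ for some $m\ge1$. By \cite[Theorem 5.5]{HPS77}, there are $C^1$ embedded discs $D^E(x)$ and $D^F(x)$, called \emph{plaques}, centered at $x\in K$ and tangent there to $E(x)$ and $F(x)$. They depend continuously on $x$ in the $C^1$ topology. Writing $D^E_\rho(x)$ and $D^F_\rho(x)$ for their parts within distance $\rho$ of $x$, we have, for small $\rho$,
\[
f(D^E_\rho(x))\subset D^E(fx),\qquad f^{-1}(D^F_\rho(x))\subset D^F(f^{-1}x).
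\]

We say that a continuous function $a:M\to\R$ \emph{controls $E$} if, for some $m\ge1$, we have $\log\norm{Df^m|E(x)}<ma(x)$ on $K$. Similarly, $b$ \emph{controls $F$} if $\log\norm{(Df^m|F(x))^{-1}}<mb(x)$ on $K$ for some $m\ge1$.

\begin{lemma}\label{lem:plaque}
If $a$ controls $E$, there are $\rho,C>0$ such that the following holds for $x\in K$ and $y\in D^E(x)$. If $e^{S_ja(x)}d(x,y)\le\rho$ for $0\le j\le n$, then for these $j$
\[
f^jy\in D^E(f^jx)\quad\text{and}\quad d(f^jx,f^jy)\le Ce^{S_ja(x)}d(x,y).
\]
If $b$ controls $F$, the same holds for $D^F$ and $f^{-j}$, with $S_jb(f^{-j}x)$ in place of $S_ja(x)$.
\end{lemma}

\begin{proof}
By compactness there is $\rho_1>0$ such that $d(f^mx,f^my)\le e^{ma(x)}d(x,y)$ for $x\in K$ and $y\in D^E_{\rho_1}(x)$. Suppose that $y\ne x$ and that $f^iy\in D^E_{\rho_1}(f^ix)$ for $i<j$. The numbers $t_i=\log d(f^ix,f^iy)$ satisfy $|t_{i+1}-t_i|\le C$, and $t_{i+m}-t_i\le ma(f^ix)$ for $i<j$. Summing over $i<j$ gives $t_j\le t_0+S_ja(x)+C$. If $\rho$ is small, this implies $f^jy\in D^E_{\rho_1}(f^jx)$, and we continue by induction. The backward case is the same.
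\end{proof}

\section{Proof of Theorem \ref{thm:global}}\label{sec:global}

Let $\Gamma$ be the set of transverse intersections of $W^s(O)$ and $W^u(O)$. It is invariant and dense in $H(O)$. We first solve \eqref{eq:cob} on $\Gamma$, as is done for hyperbolic systems in \cite{Par99,Sch99,Bac15,Sad26}. The real work is to show that this solution is bounded and uniformly H\"older. By a \emph{compact piece} of $W^s(O)$ we mean a set $f^{-k}(W^s_{loc}(O))$, and similarly for $W^u(O)$.

\begin{lemma}\label{lem:homoclinic}
Assume only that \eqref{eq:poc} holds at the periodic points homoclinically related to $O$. Then \eqref{eq:cob} has a solution $P:\Gamma\to\cD$ which is bounded on the intersection of $\Gamma$ with any compact piece of $W^s(O)$ or $W^u(O)$. If $x,y\in\Gamma$ are asymptotic in the future or in the past, then $P(f^nx)^{-1}P(f^ny)\to\Id$ in that direction of time.
\end{lemma}

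\begin{proof}
Fix $o_0\in O$ and put $P(f^jo_0)=A^j(o_0)$. This is well defined, and $O$ is tame. For $o\in O$ and $y\in W^s(o)$, Lemma \ref{lem:hol} allows us to define
\[
P^s(y)=\lim_{n\to+\infty}A^n(y)^{-1}A^n(o)P(o).
\]
This map solves \eqref{eq:cob} on $W^s(O)$, is bounded on compact pieces, and tends to $P(o)$ as $y\to o$ in $W^s_{loc}(o)$. Define $P^u$ on $W^u(O)$ in the same way. All the assertions follow once we know that $P^s=P^u$ on $\Gamma$.

Let $y\in\Gamma\cap W^u(o)$. The set $\{A^n(y):n\in\Z\}$ is bounded, so the orbit of $y$ is tame. Its closure is a hyperbolic set. Choose $m_k,n_k\to+\infty$ such that $f^{-m_k}y\to o$ and $f^{n_k}y\to o$. By the Anosov closing lemma \cite[Section 6.4]{KH95}, the segment between these two points is shadowed by a periodic orbit as in Corollary \ref{cor:return}, with $\kappa$ fixed and $\delta\to0$. For large $k$ this periodic orbit is homoclinically related to $O$. Hence
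\[
P^s(f^{n_k}y)\,P^s(y)^{-1}P^u(y)\,P^u(f^{-m_k}y)^{-1}=A^{m_k+n_k}(f^{-m_k}y)\to\Id.
\]
The outer factors tend to $P(o)$ and $P(o)^{-1}$, so $P^s(y)=P^u(y)$.
\end{proof}

Choose $m$ for which the domination inequality holds and for which $\norm{Df^m|E}$ and $\norm{(Df^m|F)^{-1}}$ are smaller than $1$ on $O$. Approximating the logarithms of these norms, divided by $m$, from above, we obtain $\chi>0$ and Lipschitz functions $a,b:M\to\R$ such that $a-\chi$ controls $E$, $b-\chi$ controls $F$, and
\begin{equation}\label{eq:dom}
a+b\le-\chi\ \text{ on }H(O),\qquad a<0\text{ and }b<0\ \text{ on }O.
\end{equation}
Let $\rho$ be given by Lemma \ref{lem:plaque} for $a-\chi$ and $b-\chi$. We measure the failure of uniform hyperbolicity at $x$ by
\[
B^s(x)=\sup_{n\ge0}S_na(x),\qquad B^u(x)=\sup_{n\ge0}S_nb(f^{-n}x).
\]
These functions are non-negative. By \eqref{eq:dom}, $B^s$ is bounded on compact pieces of $W^s(O)$ and $B^u$ on compact pieces of $W^u(O)$. Thus $\Gamma$ is the increasing union of the sets
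\[
\Gamma_k=\{x\in\Gamma:B^s(x)\le k,\ B^u(x)\le k\}.
\]
For $x\in\Gamma$, Lemma \ref{lem:plaque} shows that the plaque $D^E(x)$, restricted to radius $\rho e^{-B^s(x)}$, is a neighborhood of $x$ in $W^s(O)$. The analogous statement holds for $D^F(x)$.

We say that $x,y\in\Gamma$ are \emph{$\delta$-linked} if $d(f^jx,f^jy)\le\delta e^{-\chi|j|}$ for all $j\ge0$ or for all $j\le0$. In that case, by Lemma \ref{lem:homoclinic},
\[
A^j(x)^{-1}A^j(y)=P(x)P(f^jx)^{-1}P(f^jy)P(y)^{-1}\to P(x)P(y)^{-1}
\]
in the corresponding direction of time. The class $H(O)$ is tame by Lemma \ref{lem:growth}(c). So Lemma \ref{lem:hol} gives a bounded set $\cB$ such that, whenever $x$ and $y$ are $\delta$-linked with $\delta\le1$,
\begin{equation}\label{eq:link}
P(x)P(y)^{-1}\in\cB\quad\text{and}\quad d_0(P(x),P(y))\le C\delta^\alpha.
\end{equation}

\begin{lemma}\label{lem:bracket}
There are $\rho_0,C>0$ such that, for every $k\ge0$ and all $x,y\in\Gamma_k$ with $d(x,y)\le\rho_0e^{-k}$,
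\[
P(x)P(y)^{-1}\in\cB^2\quad\text{and}\quad d_0(P(x),P(y))\le C\big(e^kd(x,y)\big)^\alpha.
\]
\end{lemma}

\begin{proof}
For small $\rho_0$, the plaques $D^E(x)$ and $D^F(y)$ meet transversally at a point $z$ within distance $Cd(x,y)\le\rho e^{-k}$ of $x$ and of $y$. Hence $z\in\Gamma$. By Lemma \ref{lem:plaque}, $z$ is $Ce^kd(x,y)$-linked to both points. Now apply \eqref{eq:link} twice.
\end{proof}

So $P$ is under control on $\Gamma_k$ below the scale $e^{-k}$. We are going to show that $\Gamma_k$ is dense at an exponentially smaller scale. The next proposition is the key step. It changes the future of an orbit at a hyperbolic time in the sense of \cite{ABV00}. It rests on a feature of domination familiar from Ma\~n\'e's work \cite{Man82}: while $F$ fails to expand, $E$ contracts.

\begin{proposition}\label{prop:move}
There are $\theta\in(0,1)$ and $C_0>0$ with the following property. For every $x\in\Gamma$ and every $T>0$ with $T\ge B^u(x)$, there is $x'\in\Gamma$ such that
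\begin{itemize}
\item[(i)] $d(x,x')\le C_0e^{-T}$, and $x,x'$ are $C_0e^{B^u(x)-T}$-linked;
\item[(ii)] $B^s(x')\le\theta T+C_0$;
\item[(iii)] $B^u(x')\le B^u(x)+C_0$.
\end{itemize}
The same holds with the roles of $B^s$ and $B^u$ exchanged.
\end{proposition}

\begin{proof}
The set $K^u=\{y\in H(O):B^u(y)=0\}$ is compact. For $y\in K^u$, the open plaque $D^F_\rho(y)$ is an unstable disc by Lemma \ref{lem:plaque}, so it has a transverse intersection with $W^s(O)$. Transverse intersections persist for nearby plaques. Thus there is one compact piece $W_0$ of $W^s(O)$ which has a transverse intersection with $D^F_\rho(y)$ for every $y\in K^u$.

Let $t\ge1$ be the first time such that $S_tb(x)\le-T$. It exists because $x\in W^s(O)$. Put $y=f^tx$. For $0\le n\le t$ and $j\ge0$ we have
\[
S_{t-n}b(f^nx)=S_tb(x)-S_nb(x)\le0,\qquad S_{t+j}b(f^{-j}x)\le B^u(x)-T\le0.
\]
Hence $y\in K^u$. Let $y'$ be a transverse intersection of $D^F_\rho(y)$ with $W_0$. Since $D^F_\rho(y)$ is open in $W^u(O)$, we have $y'\in\Gamma$. Define $x'=f^{-t}y'$. By Lemma \ref{lem:plaque},
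\begin{equation}\label{eq:back}
d(f^{-j}y,f^{-j}y')\le Ce^{S_jb(f^{-j}y)-\chi j}\le Ce^{-\chi j}\quad\text{for all }j\ge0.
\end{equation}
The first inequality, used for $j\ge t$, gives (i). Since $a$ and $b$ are Lipschitz, the second one shows that their sums along the orbits of $x$ and $x'$, over any interval of times contained in $(-\infty,t]$, differ by at most a constant. This gives (iii).

Let $Q=\max|a|$ and $\theta=Q/(Q+\chi)$. For $0\le n<t$ we have $S_nb(x)>-T$, so \eqref{eq:dom} gives $S_na(x)\le T-\chi n$. Also $S_na(x)\le Qn$. Therefore
\[
S_na(x)\le\theta(T-\chi n)+(1-\theta)Qn=\theta T.
\]
It follows that $S_na(x')\le\theta T+C$ for $n\le t$. Finally, $f^tx'\in W_0$ and $B^s$ is bounded on $W_0$. This proves (ii). The last assertion is obtained by reversing time.
\end{proof}

\begin{corollary}\label{cor:dense}
There are $\sigma>0$, $k_0\ge1$ and $C>0$ such that every $x\in\Gamma$ admits points $x_k\in\Gamma_k$, $k\ge k_0$, with $x_k=x$ for all large $k$ and, for all $k>k_0$,
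\begin{gather*}
d(x_k,x_{k-1})\le Ce^{-(1+\sigma)k},\qquad d_0(P(x_k),P(x_{k-1}))\le Ce^{-\alpha\sigma k},\\
P(x_k)P(x_{k-1})^{-1}\in\cB^2.
\end{gather*}
\end{corollary}

\begin{proof}
Choose $\sigma>0$ with $\theta(1+\sigma)<1$. Then choose $k_0$ such that
\[
\theta(1+\sigma)k+2C_0\le k-1\quad\text{and}\quad C_0e^{-\sigma k}\le1\quad\text{for }k>k_0.
\]
Put $x_k=x$ whenever $x\in\Gamma_k$, and continue by downward induction. Given $x_k\in\Gamma_k$, apply Proposition \ref{prop:move} with $T=(1+\sigma)k$. We get a point $x'$ with $B^s(x')\le\theta T+C_0\le k$. Apply to $x'$ the version with the roles exchanged, with the same $T$, and call the result $x_{k-1}$. Both $B^s(x_{k-1})$ and $B^u(x_{k-1})$ are at most $\theta T+2C_0\le k-1$. Each of the two steps moves the point by at most $C_0e^{-T}$, to a point which is $C_0e^{-\sigma k}$-linked to it. The estimates now follow from \eqref{eq:link}.
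\end{proof}

We can now finish the proof. We first show that $P$ is bounded. Covering $\Gamma_{k_0}$ by finitely many sets of diameter less than $\rho_0e^{-k_0}$, we see from Lemma \ref{lem:bracket} that $P$ is bounded on $\Gamma_{k_0}$. For $x\in\Gamma$, let $g_k=P(x_k)P(x_{k-1})^{-1}$, so that
\[
P(x_k)=g_k\cdots g_{k_0+1}P(x_{k_0}).
\]
The maps $g_k$ lie in a bounded set and tend to $\Id$ exponentially fast for $d_0$. By Lemma \ref{lem:calc}(a), $\ell(g_k)\le1+Ce^{-ck}$ for some $c>0$. So $\ell$ is uniformly bounded on all partial products. If $1\le s<t<r$, Lemma \ref{lem:calc}(b) gives $\norm{P(x_k)}_t\le Ck^q$, and then Lemma \ref{lem:calc}(a) gives
\[
\sum_{k>k_0}\norm{P(x_k)-P(x_{k-1})}_s\le C\sum_{k>k_0}e^{-\alpha\sigma(1-s/t)k}k^{q}<\infty.
\]
All constants are independent of $x$. With Lemma \ref{lem:calc}(c), this shows that $P(\Gamma)$ is bounded.

Next, let $x,y\in\Gamma$ be distinct and close, and define $k$ by
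\[
e^{-(1+\sigma)(k+1)}<d(x,y)\le e^{-(1+\sigma)k}.
\]
Summing the estimates of Corollary \ref{cor:dense}, we get $d(x,x_k)\le Ce^{-(1+\sigma)k}$ and $d_0(P(x),P(x_k))\le Ce^{-\alpha\sigma k}$, and the same for $y$. Thus $d(x_k,y_k)\le Ce^{-(1+\sigma)k}$, which is less than $\rho_0e^{-k}$ when $k$ is large. By Lemma \ref{lem:bracket}, $d_0(P(x_k),P(y_k))\le Ce^{-\alpha\sigma k}$. Altogether,
\[
d_0(P(x),P(y))\le Cd(x,y)^\beta,\qquad\beta=\frac{\alpha\sigma}{1+\sigma}.
\]
Hence $P$ extends to a $\beta$-H\"older map from $H(O)$ to $\cD$, which satisfies \eqref{eq:cob} by continuity. The statement about real functions follows from Remark \ref{rem:groups}. \qed

\section{H\"older solutions on large sets}\label{sec:large}

The proof of Theorem \ref{thm:meas} follows the strategy of \cite{Kal11,AKL18,BaP19}: we show that the cocycle grows subexponentially and then extend the solution from one orbit. In place of the fake invariant sets of \cite{AKL18} we use a Lyapunov--Perron argument, in a form which will also apply to non-hyperbolic measures.

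\subsection{Shadowing along regular orbits}
Consider a linear cocycle $L$, bounded and with bounded inverse, over an invertible ergodic transformation $T$. Let $\chi>0$ be smaller than the modulus of each non-zero exponent. Let $\pi^-,\pi^0,\pi^+$ be the Oseledets projections associated with the negative, zero and positive exponents. For every $\eps>0$ there is a measurable function $K\ge1$, with $e^{-\eps}\le K\circ T/K\le e^\eps$, such that almost everywhere and for all $k\ge0$,
\[
\norm{L^k\pi^-},\ \norm{L^{-k}\pi^+}\le Ke^{-\chi k},\qquad\norm{L^{\pm k}\pi^0}\le Ke^{\eps k};
\]
see \cite{BP07}. Suppose that $K\le K_0$ at $\xi$ and at $T^n\xi$. Write $V_i$ for the fiber over $T^i\xi$, $L_{ij}:V_j\to V_i$ for the cocycle, and $L_i=L_{i,i-1}$. For $0\le i,j\le n$ we then have
\begin{equation}\label{eq:trich}
\begin{aligned}
\norm{L_{ij}\pi^-}&\le K_0e^{\eps\br{j}}e^{-\chi|i-j|}&&\text{if }i\ge j,\\
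\norm{L_{ij}\pi^+}&\le K_0e^{\eps\br{j}}e^{-\chi|i-j|}&&\text{if }i\le j,\\
\norm{L_{ij}\pi^0}&\le K_0e^{\eps\br{j}}e^{\eps|i-j|}.
\end{aligned}
\end{equation}
For a sequence $w_i\in V_i$, put $|w|_\theta=\max_ie^{\theta\br{i}}|w_i|$.

\begin{lemma}\label{lem:green}
Let $\eps<\theta<\chi$. There is a linear operator $\cG$ such that $w=\cG R$ solves $w_i=L_iw_{i-1}+R_i$ for $1\le i\le n$, and $|\cG R|_\theta\le C|R|_{\theta+\eps}$. The constant $C$ does not depend on $\xi$ or $n$.
\end{lemma}

\begin{proof}
Take the solution with $\pi^-w_0=0$, $\pi^0w_{\lfloor n/2\rfloor}=0$ and $\pi^+w_n=0$. Then
\[
\pi^-w_i=\sum_{j\le i}L_{ij}\pi^-R_j,\qquad\pi^+w_i=-\sum_{j>i}L_{ij}\pi^+R_j.
\]
As $\br{j}\ge\br{i}-|i-j|$, both sums are at most $K_0|R|_{\theta+\eps}e^{-\theta\br{i}}\sum_je^{-(\chi-\theta)|i-j|}$ in norm. Up to sign, $\pi^0w_i$ is a sum of terms $L_{ij}\pi^0R_j$ with $j$ between $i$ and $n/2$. For these indices $\br{j}=\br{i}+|i-j|$, so we get the same bound with $\theta-\eps$ in place of $\chi-\theta$.
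\end{proof}

We need Katok's closing lemma \cite{Kat80} with an estimate that is linear in the return distance, and we include the short proof.

\begin{lemma}\label{lem:closing}
Let $f$ be $C^{1+\epsilon}$ and let $\mu$ be ergodic, hyperbolic and non-atomic. There are compact sets $G$ of measure arbitrarily close to $1$, each with constants $C,\theta,\delta_0>0$, such that the following holds. If $x,f^nx\in G$, $n\ge1$ and $\delta=d(x,f^nx)<\delta_0$, then there is $p=f^np$ with $d(f^ix,f^ip)\le C\delta e^{-\theta\br{i}}$ for $0\le i\le n$.
\end{lemma}

\begin{proof}
Let $\gamma\in(0,1]$ be a H\"older exponent of $Df$. Take $L=Df$, $\theta=\chi/2$ and $\eps<\gamma\theta$. Let $G$ be a compact set without periodic points, on which $K$ is bounded and the Oseledets splitting is continuous. A small $\delta_0$ then forces $n$ to be large.

Let $J:V_n\to V_0$ be parallel transport, and consider the linear problem
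\[
w_i=L_iw_{i-1}+R_i,\qquad w_0-Jw_n=\zeta.
\]
Write $w_i=(\cG R)_i+L_{i0}u+L_{in}v$ with $u\in\pi^-V_0$ and $v\in\pi^+V_n$. The boundary condition becomes
\[
u-Jv+L_{0n}v-JL_{n0}u=\zeta-(\cG R)_0+J(\cG R)_n.
\]
The spaces $\pi^-V_0$ and $J\pi^+V_n$ are complementary and uniformly transverse, while $|L_{0n}v|+|L_{n0}u|\le K_0e^{-\chi n}(|u|+|v|)$. So there is a unique solution, and $|w|_\theta\le C(|R|_{\theta+\eps}+|\zeta|)$.

The points $\exp_{f^ix}(w_i)$ form a periodic orbit when $w$ solves this problem with $R_i=R_i(w_{i-1})$ the nonlinear part of $f$ in exponential charts, and with $\zeta=\exp_x^{-1}\exp_{f^nx}(w_n)-Jw_n$. We have $|R(w)|_{\theta+\eps}\le C|w|_\theta^{1+\gamma}$ and $|\zeta|\le C\delta$. For a suitable $C'$ and small $\delta$, the resulting continuous map sends the ball $|w|_\theta\le C'\delta$ into itself. Brouwer's theorem gives a fixed point.
\end{proof}

The next proposition says that exponential growth of the cocycle is inherited by shadowing orbits. The measure is not assumed to be hyperbolic.

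\begin{proposition}\label{prop:robust}
Let $\nu$ be ergodic with $\lambda(A,\nu)>0$. There is $\chi>0$ with the following property. For every $\kappa>0$ and every set $X$ with $\nu(X)>0$, there are $x\in X$, constants $\eta,c>0$ and times $n_k\to\infty$, with $f^{n_k}x\in X$ and $f^{n_k}x\to x$, such that for $n=n_k$ and $y\in M$,
\[
d(f^ix,f^iy)\le\eta e^{-\kappa\br{i}}\ \text{ for }0\le i\le n\quad\Longrightarrow\quad\ell(A^n(y))\ge ce^{\chi n/2}.
\]
\end{proposition}

\begin{proof}
Take a lift of $\nu$ as in Lemma \ref{lem:growth}(b). Let $L$ be the derivative along $N$ and let $\chi$ be as above. Fix $\theta<\min\{\chi,\alpha\kappa/2\}$. Let $\gamma\in(0,1]$ be such that $DA(x)(z)$ is $\gamma$-H\"older in $(x,z)$, and take $\eps<\gamma\theta/2$. For large $K_0$, the set $\{K\le K_0\}\cap(X\times N)$ has positive measure. By Poincar\'e recurrence it contains a point $(x,z)$ which returns to it at times $n_k$ with $f^{n_k}x\to x$. Let $n=n_k$ and $z_i=A^i(x)z$, and let $y$ be as in the statement.

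In exponential charts at $z_{i-1}$ and $z_i$, the map $A(f^{i-1}y)$ reads $w\mapsto L_iw+R_i(w)$, where
\[
|R_i(w)|\le C\big(|w|^{1+\gamma}+\eta^\alpha e^{-\alpha\kappa\br{i}}\big).
\]
For a sequence $w$, put $R(w)=(R_i(w_{i-1}))_i$. Then $|R(w)|_{\theta+\eps}\le C(|w|_\theta^{1+\gamma}+\eta^\alpha)$. For small $\eta$, Lemma \ref{lem:green} and Brouwer's theorem give a solution of $w=\cG R(w)$ with $|w|_\theta\le C\eta^\alpha$. It represents an orbit in the fibers over $y,\dots,f^ny$. The derivatives along this orbit, read in the same charts, are $L_i+B_i$ with $\norm{B_i}\le C\eta^{\alpha\gamma}e^{-\gamma\theta\br{i}}$. Hence
\begin{equation}\label{eq:small}
\sum_{j=1}^ne^{\eps\br{j}}\norm{B_j}\le C\eta^{\alpha\gamma}.
\end{equation}

Suppose that there is a negative fiber exponent, and take a unit vector $v\in\pi^-V_0$. Consider the equation
\[
u_i=L_{i0}v+\sum_{j\le i}L_{ij}\pi^-B_ju_{j-1}-\sum_{j>i}L_{ij}(\pi^0+\pi^+)B_ju_{j-1}
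\]
with the norm $\max_ie^{\chi i/2}|u_i|$. By \eqref{eq:trich}, \eqref{eq:small} and $\eps<\chi/2$, the two sums define an operator of norm at most $C\eta^{\alpha\gamma}$. Choose $\eta$ so that this is at most $1/(4K_0)$. Then there is a solution of norm at most $2K_0$, and $|u_0-v|\le1/2$. It satisfies $u_i=(L_i+B_i)u_{i-1}$. So $DA^n(y)$ contracts a vector by a factor $Ce^{-\chi n/2}$, as required.

If there is no negative exponent, there is a positive one. We then start from $L_{in}v$ with $v\in\pi^+V_n$, move $\pi^0$ to the first sum, and use the weights $e^{\chi(n-i)/2}$. This gives a vector which is expanded by a factor $ce^{\chi n/2}$.
\end{proof}

\begin{corollary}\label{cor:zero}
If $f$ is $C^{1+\epsilon}$ and $A$ satisfies \eqref{eq:poc}, then $\lambda(A,\mu)=0$ for every ergodic hyperbolic measure $\mu$.
\end{corollary}

\begin{proof}
This is clear for periodic measures. Otherwise, suppose that $\lambda(A,\mu)>0$ and apply Proposition \ref{prop:robust} with $X=G$ and $\kappa=\theta$ from Lemma \ref{lem:closing}. For large $k$ we may take $y$ to be a periodic point of period $n_k$. Then $1=\ell(A^{n_k}(y))\ge ce^{\chi n_k/2}$, which is absurd.
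\end{proof}

\subsection{Proof of Theorem \ref{thm:meas}}
We may assume that $\mu$ is non-atomic. By Corollary \ref{cor:zero} and Lemma \ref{lem:growth}(a), there are tame compact sets $G'_j$ of measure greater than $1-2^{-j}$ which satisfy the conclusion of Lemma \ref{lem:closing}. Let $G_k$ be the support of the restriction of $\mu$ to $\bigcap_{j\ge k}G'_j$. These sets increase and their measures tend to $1$. Let $Z_k$ be the support of the restriction of $\mu$ to $G_k\cap f^{-1}(G_k)$. By ergodicity, there is a non-periodic point $x_0$ whose forward orbit meets each $G_k$ and each $Z_k$ in a dense subset. Put $P(f^nx_0)=A^n(x_0)$ for $n\ge0$.

Fix $k$. Suppose that $x=f^jx_0$ and $y=f^nx_0$ lie in $G_k$, with $j<n$ and $d(x,y)<\delta_0$. After reducing $\delta_0$, Lemma \ref{lem:closing} and Corollary \ref{cor:return} give
\[
P(y)P(x)^{-1}=A^{n-j}(x)\in\cB,\qquad d_0(P(x),P(y))\le Cd(x,y)^\alpha.
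\]
Finitely many visits of the orbit to $G_k$ are already $\delta_0$-dense in $G_k$, so $P$ is bounded on the set of all visits. It therefore extends to an $\alpha$-H\"older map $G_k\to\cD$. By density, these extensions agree for different $k$. Equation \eqref{eq:cob} holds on the orbit, hence on each $Z_k$ by continuity, and $\bigcup_kZ_k$ has full measure. \qed

\subsection{Proof of Theorem \ref{thm:reg}}
We use the Hopf-type argument of \cite{Pol05,BaP19}; see \cite{Sad20} for related results over partially hyperbolic systems. Recall from \cite{Via08} that there are compact \emph{hyperbolic blocks}, of measure arbitrarily close to $1$, on which Pesin's local manifolds vary continuously and have uniform sizes, angles and rates of contraction. For nearby points $x,y$ of a block, $W^s_{loc}(x)$ and $W^u_{loc}(y)$ meet at one point $[x,y]$, within distance $Cd(x,y)$ of both. \emph{Local product structure} means that, on small rectangles formed by such points, $\mu$ is equivalent to the product of its two marginals. Consequently, $[x,y]$ lies in any prescribed set of full measure for $\mu\times\mu$-almost every nearby pair in the block.

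We claim that $\lambda(A,\mu)=0$. By Lusin's theorem, $P$ is continuous on a compact set $Y$ with $\mu(Y)>1/2$. Suppose that an ergodic lift of $\mu$ has a negative fiber exponent. By Ruelle's stable manifold theorem \cite[Section 5]{Rue79}, for almost every $x$ there are $z\ne w$ in $N$ with $d(A^n(x)z,A^n(x)w)\to0$. This is impossible, because $A^n(x)=P(f^nx)P(x)^{-1}$ returns infinitely often to the compact subset $P(Y)P(x)^{-1}$ of $\Homeo(N)$. Positive exponents are excluded by reversing time. The claim follows from Lemma \ref{lem:growth}(b).

Let $X$ be a tame compact subset of a hyperbolic block, with $\mu(X)$ as close to $1$ as we wish, and let $\delta>0$ be small. For almost every $(x,y)\in X^2$ with $d(x,y)<2\delta$, the orbits of $x$, $y$ and $z=[x,y]$ satisfy \eqref{eq:cob} and visit $Y$ with frequency greater than $1/2$ in both directions of time. Along the common forward visits of $x$ and $z$ we have $P(f^nx)^{-1}P(f^nz)\to\Id$, and so
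\[
P(x)P(z)^{-1}=\lim_{n\to+\infty}A^n(x)^{-1}A^n(z).
\]
The same holds for $y$ and $z$ in the past. By Lemma \ref{lem:hol}, there is a bounded set $\cB$ such that, for almost every such pair,
\begin{equation}\label{eq:pair}
P(x)P(y)^{-1}\in\cB,\qquad d_0(P(x),P(y))\le Cd(x,y)^\alpha.
\end{equation}
Let $X'$ be the set of points $x\in\supp(\mu|X)$ for which \eqref{eq:pair} holds for almost every $y\in X$ within distance $2\delta$ of $x$. It has full measure in $X$. Given distinct $x,x'\in X'$ with $d(x,x')<\delta$, we can choose a point $y$ which works for both and satisfies $d(x,y)\le d(x,x')$. Thus \eqref{eq:pair} holds for all $\delta$-close pairs in $X'$, with larger $\cB$ and $C$.

Fix one such $X'$ and a point $x_0\in X'$, and let $h=P(x_0)^{-1}$. Then $P(x)h\in\cD$ on a set of positive measure, hence almost everywhere by \eqref{eq:cob} and ergodicity. For an arbitrary $X$, remove from $X'$ the null set on which $P(x)h\notin\cD$. By \eqref{eq:pair} and a finite covering, $x\mapsto P(x)h$ is bounded and $\alpha$-H\"older on what remains. \qed

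\section{Arbitrary cocycles on the whole manifold}\label{sec:all}

\subsection{Proof of Theorem \ref{thm:all}}
Condition \eqref{eq:poc} is clearly necessary, so assume that it holds. By domination, $W^s(O)$ is everywhere tangent to $E$ and $W^u(O)$ is everywhere tangent to $F$. Rapid crossing therefore implies the crossing condition. It also implies that $H(O)=M$: every small plaque $D^E_\varrho(x)$ meets $W^u(O)$, and every small disc in $W^u(O)$ meets $W^s(O)$. By Theorem \ref{thm:global} and Corollary \ref{cor:zero}, it remains to prove the following.

\begin{proposition}\label{prop:neutral}
If an ergodic measure $\nu$ has non-positive exponents along $E$ and non-negative exponents along $F$, then $\lambda(A,\nu)=0$.
\end{proposition}

\begin{proof}
Suppose not, and let $\chi$ be given by Proposition \ref{prop:robust}. Let $\eps>0$. Below, the constants $C_1,\dots,C_4$ do not depend on $\eps$. By Kingman's theorem, there are functions $a$ and $b$ controlling $E$ and $F$ whose $\nu$-integrals are less than $\eps$. Apply Proposition \ref{prop:robust} with $\kappa=\eps$ and with $X$ the set of $\nu$-generic points. Let $x$ be the resulting point and let $n=n_k$ be large. Since $x$ is generic,
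\begin{equation}\label{eq:generic}
S_ja(f^ix)\le2\eps n\quad\text{and}\quad S_jb(f^ix)\le2\eps n\qquad\text{for }0\le i\le i+j\le n.
\end{equation}
We will shadow this segment by a homoclinic orbit which needs only $O(\eps n)$ further iterates to come from $O$ and to return to it.

By rapid crossing, there is $y'\in D^F(f^nx)$ with $d(y',f^nx)\le e^{-4\eps n}$ and $f^my'\in W^s_{loc}(O)$ for some $m\le C_1\eps n$. Put $y=f^{-n}y'$. By Lemma \ref{lem:plaque} and \eqref{eq:generic},
\[
d(f^ix,f^iy)\le Ce^{-2\eps n}\quad\text{for }0\le i\le n.
\]
By uniform continuity of $a$, it follows that $S_ja(y)\le3\eps n$ for $j\le n$.

Let $C_2=5+C_1\log\max\norm{Df}$. Again by rapid crossing, there is $z\in D^E(y)$ with $d(y,z)\le e^{-C_2\eps n}$ and $f^{-l}z\in W^u_{loc}(O)$ for some $l\le C_3\eps n$. Using Lemma \ref{lem:plaque} up to time $n$ and the Lipschitz constant of $f$ afterwards, we get
\[
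f^iz\in D^E(f^iy)\quad\text{and}\quad d(f^iy,f^iz)\le Ce^{-2\eps n}\quad\text{for }0\le i\le n+m.
\]
At the points of $W^s_{loc}(O)$, the plaques $D^E$ of some fixed radius are uniformly contracted, so they lie in a fixed compact piece of $W^s(O)$. Thus $f^{n+m}z$ lies in that piece, and $z$ is a transverse homoclinic point. By Lemma \ref{lem:homoclinic},
\[
A^{l+n+m}(f^{-l}z)=P(f^{n+m}z)P(f^{-l}z)^{-1}
\]
belongs to a fixed bounded set. Removing the first $l$ and the last $m$ factors gives $\ell(A^n(z))\le Ce^{C_4\eps n}$.

On the other hand, $d(f^ix,f^iz)\le Ce^{-2\eps n}\le\eta e^{-\eps\br{i}}$ for $0\le i\le n$ when $n$ is large. So $\ell(A^n(z))\ge ce^{\chi n/2}$. If $\eps$ was chosen with $C_4\eps<\chi/2$, we reach a contradiction as $k\to\infty$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:BV}}
Let $L$ be a hyperbolic automorphism of $\T^4$ with positive real eigenvalues, two smaller than $1/20$ and two larger than $20$. Write $v=v^s+v^u$ for its hyperbolic splitting. We use the norm $\max\{|v^s|,|v^u|\}$, where $|\cdot|$ makes a basis of eigenvectors orthonormal, and the cones
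\[
\cC^u=\{|v^s|\le\tau|v^u|\},\qquad\cC^s=\{|v^u|\le\tau|v^s|\},\qquad0<\tau<1.
\]
Let $o$ be the origin and let $Z$ be a finite set of other fixed points. Choose $\varrho_0>0$ so that distinct lifts to $\R^4$ of points of $Z$ are at distance more than $20\varrho_0$. A \emph{$u$-disc of radius $\varrho$} is a $C^1$ graph, tangent to $\cC^u$, over a ball of radius $\varrho$ in the unstable plane of $L$. Consider the diffeomorphisms $f$ which satisfy the following conditions, together with their analogues for $f^{-1}$ and $\cC^s$:
\begin{itemize}
\item[(i)] $Df$ maps $\cC^u$ strictly into itself;
\item[(ii)] $Df$ uniformly expands area on the planes contained in $\cC^u$;
\item[(iii)] outside the $\varrho_0$-neighborhood of $Z$, $Df$ expands the vectors of $\cC^u$ by a factor greater than $10$;
\item[(iv)] $f$ has a hyperbolic fixed point $o_f$ near $o$, and every $u$-disc of radius $\varrho_0$ meets a fixed compact piece of $W^s(o_f)$.
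\end{itemize}

Bonatti and Viana \cite[Section 6]{BV00} deform such an automorphism, after passing to a power, in small balls around fixed points. The resulting map satisfies (i) and (ii), and no $C^1$-nearby map is partially hyperbolic. The deformation can be taken smooth and volume preserving; see \cite{Tah04}. Let $Z$ be the set of centers of these balls. Conjugating the deformation by homotheties centered at the points of $Z$ makes its support as small as we like and preserves these properties.

To obtain (iii) and (iv), choose large balls around $o$ in its stable and unstable leaves for $L$, so large that they meet every disc of radius $\varrho_0/2$ tangent to the opposite cone, away from their boundaries. These two compact sets avoid $Z$. Now make the support of the deformation, and its image, disjoint from them and contained in the $\varrho_0/2$-neighborhood of $Z$. Then (i)--(iv) hold on a $C^1$ neighborhood of the resulting map.

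Let $f$ satisfy (i)--(iv). By (i) it has a dominated splitting into planes $E\subset\cC^s$ and $F\subset\cC^u$. If an ergodic measure has a zero exponent along $E$, then its other exponent along $E$ is negative by (ii), and its exponents along $F$ are positive by domination. The case of a zero exponent along $F$ is symmetric. So the hypothesis of Theorem \ref{thm:all} on non-hyperbolic measures holds. It remains to show that crossing is rapid, for which we adapt an argument of Ma\~n\'e \cite{Man78}.

We work in $\R^4$ and keep the notation $Z$ for the lifted set. Let $D$ be a $u$-disc of radius $\varrho$. After halving $\varrho$, we may assume that $D$ is part of an entire $C^1$ graph tangent to $\cC^u$. The forward iterates of this graph are complete surfaces tangent to $\cC^u$, so they are entire graphs as well. On them, the distance between two points equals the distance between their projections. Let $D'\subset D$ be the concentric disc of half the radius. By (ii), the area of $f^k(D')$ grows exponentially. Hence, for some $k_1\le C\log(1/\varrho)$, the set $f^{k_1}(D')$ contains a path of diameter at least $10\varrho_0$.

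Such a path contains a point $w$ at distance more than $4\varrho_0$ from $Z$. Follow the path from $w$ until it first reaches distance $\varrho_0$ from $w$. This subpath lies in a $u$-disc of radius $\varrho_0$ which avoids the $3\varrho_0$-neighborhood of $Z$. By (iii), the image of that disc contains a $u$-disc of radius $10\varrho_0$ around $f(w)$. So the image of the subpath again has diameter at least $10\varrho_0$. Repeating this and intersecting the nested preimages, we find $z\in D'$ such that $d(f^kz,Z)\ge3\varrho_0$ for all $k\ge k_1$.

The set $f^{k_1}(D)$ contains a $u$-disc of radius $\varrho C^{-k_1}/2$ around $f^{k_1}z$. By (iii), this radius is multiplied by $10$ at each further iterate until it reaches $\varrho_0$. This takes at most $C\log(1/\varrho)$ iterates. By (iv), a bounded number of additional iterates brings a point of the disc into $W^s_{loc}(o_f)$. The same argument applies to $f^{-1}$. Thus crossing is rapid, and Theorem \ref{thm:all} applies. \qed

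\end{document}
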